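# The exact cost of the bar recursion rule and of abstract path orders in Gödel's T

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell proved that an abstract path order with a modulus of minimal wellfoundedness in the fragment $T_i$ of Gödel's T has derivational complexity bounded in $T_{i+3}$. He conjectured that his extracted program stays in $T_i$. We show that the exact answer is $T_{i+1}$ for every $i$. The lower bound is attained by finite orthogonal rewrite systems, so the conjecture fails at every level. The upper bound follows from a sharp form of Schwichtenberg's closure theorem. Bar recursion with entries of type $\tau$ of level at most 1, output type $\sigma$, and stopping functional in $T_i$ is definable in $T_{i+\operatorname{lev}(\tau\to\sigma)}$. This is two levels below the bound of Oliva and Steila, and it is optimal for all $i,\tau,\sigma$.

## 1. Previous results and new results

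### Conventions

Type levels are given by $\operatorname{lev}\mathbb N=0$ and $\operatorname{lev}(\rho\to\eta)=\max(\operatorname{lev}\rho+1,\operatorname{lev}\eta)$. The recursors of T satisfy $R_\rho af0=a$ and $R_\rho af(n+1)=fn(R_\rho afn)$. The fragment $T_i$ allows $R_\rho$ only when $\operatorname{lev}\rho\le i$.

Products and finite sequences can be coded in $T_0$ without changing levels, so we use or eliminate them as convenient. Definability refers to the full set-theoretic type structure.

For a finite sequence $s$, we write $|s|$ for its length, $\hat s$ for its extension by zeros, and $\mathcal U_s$ for the set of its infinite extensions. We write $*$ for concatenation, and $t\sqsupseteq s$ if $t$ extends or equals $s$.

### The bar recursion rule

Given $Y:(\mathbb N\to\tau)\to\mathbb N$, $G:\tau^*\to\sigma$ and $H:\tau^*\to(\tau\to\sigma)\to\sigma$, Spector's bar recursion is the equation

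$$
B(s)=\begin{cases}G(s)&\text{if }Y(\hat s)<|s|,\\ H(s)(\lambda x.B(s*x))&\text{otherwise.}\end{cases}\tag{BR}
$$

Throughout, $\operatorname{lev}\tau\le1$ and

$$L=\operatorname{lev}(\tau\to\sigma)=\max(\operatorname{lev}\tau+1,\operatorname{lev}\sigma).$$

Schwichtenberg [15] proved that $B$ is T-definable if $Y,G,H$ are. Kohlenbach [8] allowed parameters of level at most 1 in $Y$. Oliva and Steila [11] gave an explicit construction, uniform in $G$ and $H$, which places $B$ in $T_{i+L+2}$ when $Y\in T_i$. They noted that it might not be optimal. For $i=0$ and $\tau=\sigma=\mathbb N$, Howard's ordinal analysis [6] gives $T_1$.

Kawai [7] and Xu [19] give further proofs of the closure theorem, and Xiao and Sun [18] bound the heights of the related dialogue trees. The bound $i+L+2$ is the best general bound I know in the literature.

**Theorem A.** Let $i\ge0$, let $\operatorname{lev}\tau\le1$, and let $\sigma$ be any type.

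1. Let $Y$ be a $T_i$-term whose free variables have level at most 1. There is a $T_{i+L}$-term $B$, with free variables among $G$, $H$ and those of $Y$, that satisfies (BR). The equation is provable in extensional Heyting arithmetic $\text{E-HA}^\omega$.
2. There are closed terms $Y\in T_i$ and $G,H\in T_0$ for which no solution of (BR) is definable in $T_{i+L-1}$.

### Abstract path orders

We recall the setting of Powell [14]. A *path system* consists of a set $X$, coded bijectively by $\mathbb N$, and relations $\succ,\rhd,\gg$ on $X$, subject to the following conditions.

The relations $\succ$ and $\rhd$ are finitely branching. The lists $c_\succ(x)$ and $c_\rhd(x)$ enumerate the successors of $x$ in increasing order. The relation $\rhd$ is wellfounded, and $h(x)$ bounds the lengths of $\rhd$-chains from $x$. Finally:

- **(D1)** If $x\succ y$, then $x\gg y$, or $z\succeq y$ for some $z\lhd x$.
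- **(D2)** If $x\gg y\rhd z$, then $x\succ z$.

An element *terminates* if it starts no infinite $\succ$-chain. For terminating $x$ with $c_\succ(x)=[y_1,\dots,y_k]$, its flattened derivation tree is

$$D(x)=[x]*D(y_1)*\dots*D(y_k).$$

Its *derivational complexity* $\operatorname{dc}(x)$ is the greatest number of steps in a $\succ$-chain from $x$. Thus $\operatorname{dc}(x)<|D(x)|$.

Call a pair $(x,u)$ *certified* if all $z\lhd x$ terminate and $u=[D(z):z\in c_\rhd(x)]$. A *modulus of minimal wellfoundedness* is a functional $\Omega$ with the following property: for every infinite sequence $\alpha=(x_j,u_j)_j$ of certified pairs, $x_j\gg x_{j+1}$ fails for some $j<\Omega(\alpha)$.

Powell's main theorem extracts a bar recursive program $\Phi_\Omega$ that computes $D$. His complexity analysis assumes that the three relations are primitive recursive, and that $c_\succ$, $c_\rhd$ and number-valued recursion along $\rhd$ are in $T_0$. We call these *Powell's hypotheses*. They allow one to take $h\in T_0$.

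Under these hypotheses he shows that if $\Omega\in T_i$, then $\operatorname{dc}$ is bounded by a function in $T_{i+3}$, and in $T_1$ when $i=0$. He then conjectures that the program "is actually closed on fragments of System T" [14, §3.1].

**Theorem B.** Let $i\ge 0$.

1. Suppose a path system has $c_\succ,c_\rhd,h\in T_{i+1}$ and a modulus $\Omega\in T_i$. The modulus may also use $T_{i+1}$-definable numerical functions as parameters. Then every element terminates, and $D$ and $\operatorname{dc}$ are definable in $T_{i+1}$.
2. For every $T_{i+1}$-definable $f:\mathbb N\to\mathbb N$, there are a finite orthogonal rewrite system $\mathcal R$ and a path system on its ground terms such that:
   - $\rhd$ is the immediate subterm relation, and $\succ$ contains $\to_{\mathcal R}$;
   - Powell's hypotheses hold, and there is a closed modulus $\Omega\in T_i$;
   - for all large $n$, some term of size $n+O(1)$ starts an $\mathcal R$-derivation of length at least $f(n)$;
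   - no $T_i$-definable function bounds $\operatorname{dc}$.

In part 2, $\Phi_\Omega=D$ is therefore not in $T_i$, which refutes the conjecture for every $i$. For $i=0$ the underlying phenomenon is the familiar Ackermannian complexity of rewriting; compare [10].

Section 7 records a restricted form of bar recursion for which closure on each fragment does hold.

## 2. Proof of Theorem A(1)

We translate $Y$ into continuation-passing style, with numbers passed by value. The ingredients have precedents: call-by-value translations [13, 19], evaluation at a generic sequence [2, 3], logical relations defined through continuations [9], and bounded unfolding of bar recursion [11]. The point is to combine them so that recursor levels rise by only $L$.

Assume that $Y$ is written using only $\mathbb N$ and arrow types.

### 2.1 Local solutions

Put $Z=\tau^*\to\sigma$, a type of level $L$. Define $\Theta:Z\to Z$ by

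$$
\Theta fs=\begin{cases}G(s)&\text{if }Y(\hat s)<|s|,\\ H(s)(\lambda x.f(s*x))&\text{otherwise.}\end{cases}
$$

Write $\operatorname{Sol}(f,s)$ for the statement $\forall t\sqsupseteq s\,(ft=\Theta ft)$. It depends only on the values of $f$ on extensions of $s$. We need a term $B$ with $\operatorname{Sol}(B,[\,])$.

Using $R_Z$, define

$$Wnfs=\Theta^{\max(n+1-|s|,\,0)}(f)(s).$$

**Lemma 1.**

(a) If $\operatorname{Sol}(f,u)$ for all $u\sqsupseteq s$ with $|u|>n$, then $\operatorname{Sol}(Wnf,s)$.

(b) If $Y$ has constant value $n$ on $\mathcal U_s$, then $\operatorname{Sol}(WnG,s)$.

*Proof.* (a) Let $t\sqsupseteq s$. If $|t|>n$, then $Wnf$ agrees with $f$ on all extensions of $t$, and the hypothesis applies. If $|t|\le n$, then

$$Wnft=\Theta(\Theta^{n-|t|}f)t,\qquad (\Theta^{n-|t|}f)(t*x)=Wnf(t*x).$$

Hence $Wnft=\Theta(Wnf)t$.

(b) If $t\sqsupseteq s$ and $|t|>n$, then $Y(\hat t)<|t|$, so $\Theta Gt=Gt$. Apply (a). ∎

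### 2.2 The translation

Define value types and computation types by

$$
\mathbb N^v=\mathbb N,\qquad \mathbb N^c=(\mathbb N\to Z)\to Z,\qquad(\rho\to\eta)^v=(\rho\to\eta)^c=\rho^v\to\eta^c.
$$

If $\rho=\rho_1\to\dots\to\rho_r\to\mathbb N$, then $\rho^c=\rho_1^v\to\dots\to\rho_r^v\to\mathbb N^c$. Since $\mathbb N^v$ has level 0 and $\mathbb N^c$ has level $L+1$, induction gives

$$\operatorname{lev}\rho^c=\operatorname{lev}\rho+L\quad\text{for every arrow type }\rho.\tag{1}$$

For $m:\mathbb N^c$ and $f:\mathbb N\to\eta^c$, put

$$\operatorname{ret}n=\lambda k.kn,\qquad \operatorname{bind}(m,f)=\lambda\vec y\,k.\;m(\lambda n.fn\vec y\,k):\eta^c.$$

Each term $e:\rho$ is translated to a term $e^\circ:\rho^c$, in which variables of type $\eta$ are given type $\eta^v$. The clauses are:

- $x^\circ=\operatorname{ret}x$ if $x:\mathbb N$, and $x^\circ=x$ otherwise.
- $0^\circ=\operatorname{ret}0$ and $\operatorname{Succ}^\circ=\lambda n.\operatorname{ret}(n+1)$.
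- $(\lambda x.e)^\circ=\lambda x.e^\circ$.
- $(ed)^\circ=\operatorname{bind}(d^\circ,e^\circ)$ if $d:\mathbb N$, and $(ed)^\circ=e^\circ d^\circ$ otherwise.
- $R_\rho^\circ=R_{\rho^c}$ if $\rho$ is an arrow type.

For $R_{\mathbb N}$, recursion at type $\mathbb N^c$ would cost one level too many when $i=0$. We recurse on continuations instead:

$$
R_{\mathbb N}^\circ afnk=K^{n,k}_n(a),\qquad K^{n,k}_0=k,\qquad K^{n,k}_{j+1}=\lambda v.f(n-j-1)\,v\,K^{n,k}_j.
$$

Subtraction is truncated at zero. This is a recursion at type $\mathbb N\to Z$, which has level $L$. For $k'=\lambda v.fnvk$, induction on $j$ gives $K^{n+1,k}_{j+1}=K^{n,k'}_j$. Consequently

$$R_{\mathbb N}^\circ af0=\operatorname{ret}a,\qquad R_{\mathbb N}^\circ af(n+1)=\operatorname{bind}(R_{\mathbb N}^\circ afn,\;fn).\tag{2}$$

Together with (1), this shows that the translation maps $T_i$ into $T_{i+L}$.

### 2.3 Correctness

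We relate translated objects to families $g:(\mathbb N\to\tau)\to\rho$. Write $g\cdot g'=\lambda\alpha.g\alpha(g'\alpha)$.

- At type $\mathbb N$, $n\Vdash^v_s g$ means that $g$ has constant value $n$ on $\mathcal U_s$.
- A continuation $k:\mathbb N\to Z$ is *correct for $g$ at $t$* if, for all $u\sqsupseteq t$ and all $n$, $n\Vdash_u^v g$ implies $\operatorname{Sol}(kn,u)$.
- At type $\mathbb N$, $m\Vdash_s^c g$ means that $\operatorname{Sol}(mk,t)$ whenever $t\sqsupseteq s$ and $k$ is correct for $g$ at $t$.
- At arrow types the two relations coincide. Here $f\Vdash_s g$ means that $fx\Vdash_t^c g\cdot g'$ whenever $t\sqsupseteq s$ and $x\Vdash_t^v g'$.

These relations, and correctness of continuations, are *persistent*: they remain true when the finite sequence is extended. By induction on types they are also *local*: at $s$ they depend only on the restriction of $g$ to $\mathcal U_s$.

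By persistence, $f\Vdash^c_s g$ at type $\rho_1\to\dots\to\rho_r\to\mathbb N$ is equivalent to the following condition.

> **(U)** If $t\sqsupseteq s$, $y_j\Vdash_t^v g_j$ for $1\le j\le r$, and $k$ is correct for $g\cdot g_1\cdots g_r$ at $t$, then $\operatorname{Sol}(f\vec y\,k,t)$.

**Lemma 2.**

(a) If $n\Vdash_s^v g$ at type $\mathbb N$, then $\operatorname{ret}n\Vdash_s^c g$.

(b) If $m\Vdash_s^c g'$ at type $\mathbb N$ and $f\Vdash_s g$ at type $\mathbb N\to\eta$, then $\operatorname{bind}(m,f)\Vdash_s^c g\cdot g'$.

*Proof.* Part (a) follows from persistence and the definition of correctness.

For (b), take $t,\vec y,\vec g,k$ as in (U), with $k$ correct for $\varphi=g\cdot g'\cdot g_1\cdots g_r$ at $t$. By the hypothesis on $m$, it suffices to show that $\lambda n.fn\vec y\,k$ is correct for $g'$ at $t$.

So let $u\sqsupseteq t$ and $n\Vdash_u^v g'$. Then $fn\vec y\Vdash_u^c\varphi$. Since $k$ is still correct for $\varphi$ at $u$, we obtain $\operatorname{Sol}(fn\vec y\,k,u)$. ∎

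**Lemma 3.** Let $e$ have free variables $x_1,\dots,x_r$. If $a_j\Vdash_s^v g_j$ for all $j$, then

$$e^\circ[\vec a]\Vdash_s^c\lambda\alpha.e[g_1\alpha,\dots,g_r\alpha].$$

*Proof.* Induct on $e$. Variables, zero and successor follow from the hypothesis and Lemma 2(a). Abstraction follows from the induction hypothesis and persistence. Application follows from Lemma 2(b) if the argument has type $\mathbb N$, and from the arrow clause otherwise.

For $R_\rho$, suppose $a\Vdash_t^v g$ and $f\Vdash_t g'$. We show by induction on $n$ that

$$R_\rho^\circ afn\Vdash_t^c\lambda\alpha.R_\rho(g\alpha)(g'\alpha)n.$$

Note that $fn\Vdash_t\lambda\alpha.g'\alpha n$. If $\rho$ is an arrow type, the base case is the hypothesis on $a$, and the step is the arrow clause. If $\rho=\mathbb N$, both follow from (2) and Lemma 2.

Finally, if $n\Vdash_t^v g''$, locality lets us replace $n$ by $g''\alpha$ on the right. This is the required property of $R_\rho^\circ$. ∎

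Since $\operatorname{lev}\tau\le1$, an object of type $\tau$ takes a possibly empty list $\vec z$ of numerical arguments. Define

$$\operatorname{gen}=\lambda n\,\vec z\,k.\;Wn\bigl(\lambda s.k(\hat s\,n\,\vec z)\,s\bigr):(\mathbb N\to\tau)^c.$$

**Lemma 4.** $\operatorname{gen}\Vdash_{[\,]}\lambda\alpha.\alpha$.

*Proof.* By (U) and locality, it suffices to prove $\operatorname{Sol}(\operatorname{gen}n\vec z\,k,t)$ when $k$ is correct for $\varphi=\lambda\alpha.\alpha n\vec z$ at $t$. Put $f=\lambda s.k(\hat s\,n\,\vec z)s$.

Let $u\sqsupseteq t$ with $|u|>n$. On $\mathcal U_u$, the family $\varphi$ has constant value $v=u_n\vec z$. Hence $\operatorname{Sol}(kv,u)$. As $f$ agrees with $kv$ on extensions of $u$, we have $\operatorname{Sol}(f,u)$. Lemma 1(a) now gives $\operatorname{Sol}(Wnf,t)$. ∎

For each free variable $p$ of $Y$, put $p^\sharp=p$ if $p:\mathbb N$, and $p^\sharp=\lambda\vec z.\operatorname{ret}(p\vec z)$ if $p$ has level 1. Then $p^\sharp\Vdash^v_{[\,]}\lambda\alpha.p$. Define

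$$B=Y^\circ[\vec p^{\,\sharp}]\;\operatorname{gen}\;(\lambda n.WnG).$$

By Lemmas 3 and 4, $Y^\circ[\vec p^{\,\sharp}]\operatorname{gen}\Vdash^c_{[\,]}Y$. By Lemma 1(b), $\lambda n.WnG$ is correct for $Y$ at $[\,]$. Therefore $\operatorname{Sol}(B,[\,])$, which is (BR).

The term $B$ is built from $Y^\circ$, $Y$, $R_Z$ and $T_0$-terms, so it lies in $T_{i+L}$. For fixed $Y$, every relation used above is a formula of $\text{E-HA}^\omega$. The verification uses only intuitionistic logic, extensionality and numerical induction. This proves Theorem A(1). ∎

## 3. Ordinals and iteration functionals

Use a standard primitive recursive coding of ordinals below $\varepsilon_0$. Put $\omega_0=1$ and $\omega_{j+1}=\omega^{\omega_j}$. The ordinals below $\omega_{i+2}$ are closed under addition and multiplication.

For limits in Cantor normal form, with $\lambda$ denoting a limit, set

$$(\delta+\omega^{\beta+1})[n]=\delta+\omega^\beta(n+1),\qquad(\delta+\omega^\lambda)[n]=\delta+\omega^{\lambda[n]}.$$

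The fast-growing hierarchy is

$$F_0(n)=n+1,\qquad F_{\beta+1}(n)=F_\beta^{n+1}(n),\qquad F_\lambda(n)=F_{\lambda[n]}(n).$$

The lower bounds use one classical result; see [12, 16, 17].

**Growth theorem.** Every $T_i$-definable function $\mathbb N\to\mathbb N$ is eventually dominated by $F_\beta$ for some $\beta<\omega_{i+1}$. If $\beta<\beta'<\varepsilon_0$, then $F_\beta(n)<F_{\beta'}(n)$ for all large $n$.

In particular, no $T_i$-definable function bounds $F_\kappa$ when $\omega_{i+1}\le\kappa<\varepsilon_0$.

The next two lemmas are versions of classical facts about iteration functionals and Gentzen's wellordering proof (see [16]). We prove them because the exact levels matter.

Let $\iota_0=\mathbb N$ and $\iota_{k+1}=\iota_k\to\iota_k$. For $k\ge1$, an object of type $\iota_k$ takes arguments $\vec x=x_{k-1},\dots,x_0$, where $x_j:\iota_j$. Given $g:\mathbb N\to\mathbb N$, define $I^k_\beta:\iota_k$ by

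$$
\begin{aligned}
I^1_0x_0&=x_0+1,\\
I^k_0\vec x&=(x_{k-1})^{g(x_0)+1}x_{k-2}\cdots x_0\qquad(k\ge2),\\
I^k_{\beta+1}\vec x&=(I^k_\beta)^{g(x_0)+1}\vec x,\\
I^k_\lambda\vec x&=I^k_{\lambda[g(x_0)]}\vec x.
\end{aligned}
$$

For $g=\mathrm{id}$ we have $I^1_\beta=F_\beta$. The functional $I_0^k$ is definable in $T_{\max(k-2,0)}$, uniformly in $g$.

**Lemma 5.**

(a) If all exponents in the Cantor normal form of $\delta$ are at least $\beta$, then $I^{k+1}_\beta(I^k_\delta)=I^k_{\delta+\omega^\beta}$.

(b) For each $\beta<\omega_{i+1}$, the function $I^1_\beta$ is $T_i$-definable uniformly in $g$.

*Proof.* (a) Induct on $\beta$, for all $\delta$. The case $\beta=0$ is the definition of $I^k_{\delta+1}$. For the other cases fix $\vec x$ and put $m=g(x_0)$. At a successor, $m+1$ applications of the induction hypothesis give

$$I^{k+1}_{\beta+1}(I^k_\delta)\vec x=I^k_{\delta+\omega^\beta(m+1)}\vec x=I^k_{\delta+\omega^{\beta+1}}\vec x.$$

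At a limit,

$$I^{k+1}_\lambda(I^k_\delta)\vec x=I^k_{\delta+\omega^{\lambda[m]}}\vec x=I^k_{\delta+\omega^\lambda}\vec x.$$

(b) If $\beta=\omega^{\beta_1}+\dots+\omega^{\beta_r}$ with $\beta_1\ge\dots\ge\beta_r$, then (a) gives

$$I^k_\beta=I^{k+1}_{\beta_r}(\cdots I^{k+1}_{\beta_1}(I^k_0)\cdots).$$

By induction on $j$, for $\beta<\omega_j$ the functional $I^k_\beta$ is therefore built by application from $I^k_0,\dots,I^{k+j}_0$. Take $k=1$ and $j=i+1$. ∎

**Lemma 6.** For each $\theta<\omega_{i+2}$ there is a closed $T_i$-term $M_\theta$ such that every infinite sequence $\gamma$ of ordinals below $\theta$ has $\gamma_j\le\gamma_{j+1}$ for some $j<M_\theta(\gamma)$.

*Proof.* Define a norm on Cantor normal forms by $\|0\|=0$ and $\|\omega^{\beta_1}+\dots+\omega^{\beta_r}\|=r+\sum_l\|\beta_l\|$. For limits $\lambda$,

$$\xi<\lambda\ \text{ and }\ \|\xi\|\le n\quad\Longrightarrow\quad\xi<\lambda[n].\tag{3}$$

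To see this, induct on $\lambda=\delta+\omega^\beta$. The case $\xi\le\delta$ is clear. Otherwise $\xi=\delta+\omega^{\beta_1}+\dots+\omega^{\beta_r}$ in normal form, with $\beta_1<\beta$ and $r,\|\beta_1\|\le n$. If $\beta$ is a successor, use $r\le n$. If $\beta$ is a limit, use the induction hypothesis $\beta_1<\beta[n]$.

Given $\gamma$, take $g(n)=\|\gamma_n\|$ and write $I_\beta$ for $I^1_\beta$. By induction on $\beta$, $I_\beta(n)>n$. We claim that, for all $\beta,\delta,n$,

$$\delta+\omega^\beta>\gamma_n>\gamma_{n+1}>\dots>\gamma_{I_\beta(n)}\quad\Longrightarrow\quad\gamma_{I_\beta(n)}<\delta.\tag{4}$$

Induct on $\beta$. The case $\gamma_n<\delta$ is trivial, so let $\gamma_n=\delta+\xi$ with $\xi<\omega^\beta$. The normal form of $\xi$ is a final segment of that of $\gamma_n$, so $\|\xi\|\le g(n)$.

- If $\beta=0$, then $\gamma_{n+1}<\gamma_n=\delta$.
- If $\beta=\beta'+1$, then (3) gives $\gamma_n<\delta+\omega^{\beta'}(g(n)+1)$. Apply the induction hypothesis $g(n)+1$ times, removing one summand $\omega^{\beta'}$ each time.
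- If $\beta$ is a limit, then (3) gives $\gamma_n<\delta+\omega^{\beta[g(n)]}$. Apply the induction hypothesis to $\beta[g(n)]$.

Now choose $\beta<\omega_{i+1}$ with $\theta\le\omega^\beta$, and put $M_\theta(\gamma)=I_\beta(0)$. This is in $T_i$ by Lemma 5(b). By (4) with $\delta=0$, the sequence $\gamma$ cannot decrease strictly up to this index. ∎

## 4. Proof of Theorem A(2)

We first recall that if $\operatorname{lev}\rho\le\operatorname{lev}\eta$, then $\rho$ is a $T_0$-definable retract of $\eta$. The proof is by induction on $\operatorname{lev}\eta$. The case $\rho=\mathbb N$ uses constant functions. Otherwise choose an argument type $\eta'$ of $\eta$ of maximal level. Each argument type of $\rho$ is a retract of $\eta'$, and by pointwise pairing so is their product. Thus $\rho$ is a retract of $\eta'\to\mathbb N$, and hence of $\eta$.

We therefore have $T_0$-terms

$$\operatorname{in}:\iota_L\to(\tau\to\sigma),\qquad\operatorname{out}:(\tau\to\sigma)\to\iota_L,\qquad\operatorname{out}\circ\operatorname{in}=\mathrm{id}.$$

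Pointwise pairing also gives a $T_0$-term $\operatorname{pair}:\mathbb N\to\tau\to\tau$ with $T_0$-definable projections.

**A recursion with a step in $T_0$.** Take $g=\mathrm{id}$, $\kappa=\omega_{i+1}$ and $\theta=\omega\cdot(\kappa+1)<\omega_{i+2}$. For $\beta\le\kappa$ and $k\in\mathbb N$, write $\langle\beta,k\rangle=\omega\cdot(1+\beta)+k$. These are exactly the infinite ordinals below $\theta$.

Define $E_\xi:\iota_L$ for $\xi<\theta$ as follows. For finite $k$, let $E_k$ be the successor function if $L=1$, and $\lambda x.x^{k+1}$ if $L\ge2$. For infinite indices, let

$$E_{\langle\beta,k\rangle}=(I^L_\beta)^{k+1}.$$

When $L\ge2$, we have $E_0=\mathrm{id}$ and $E_{k+1}x=x\circ E_kx$. For every $L$,

$$
\begin{aligned}
E_{\langle0,0\rangle}\vec x&=E_{x_0}\vec x,&
E_{\langle\beta,k+1\rangle}&=E_{\langle\beta,0\rangle}\circ E_{\langle\beta,k\rangle},\\
E_{\langle\beta+1,0\rangle}\vec x&=E_{\langle\beta,x_0\rangle}\vec x,&
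E_{\langle\lambda,0\rangle}\vec x&=E_{\langle\lambda[x_0],0\rangle}\vec x.
\end{aligned}
$$

Each right side uses only smaller indices, explicit definition, and primitive recursive operations on codes. Hence there is a closed $T_0$-term $\Delta$ such that

$$\Delta\,\xi\,e=E_\xi\quad\text{whenever }e(\zeta)=E_\zeta\text{ for all }\zeta<\xi.\tag{5}$$

**Simulation by bar recursion.** The *label* of an object of type $\tau$ is its first projection, read as an ordinal below $\theta$. Invalid codes are read as 0. Let $Y(\alpha)$ be $M_\theta$ applied to the sequence of labels of $\alpha$. Then $Y\in T_i$. By Lemma 6, $Y(\hat s)\ge|s|$ whenever the labels of $s$ decrease strictly.

Let $G$ be constantly zero. If the last entry of $s$ has label $\xi$ and second projection $x$, put

$$H(s)(p)=\operatorname{in}\Bigl(\Delta\,\xi\,\bigl(\lambda\zeta.\operatorname{out}(\lambda x'.p(\operatorname{pair}\zeta\,x'))\bigr)\Bigr)(x).$$

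For empty $s$, let the value be zero. Then $G,H\in T_0$.

Let $B$ solve (BR). We claim that

$$B(s*\operatorname{pair}\xi\,x)=\operatorname{in}(E_\xi)(x)$$

for all $x$, whenever the labels of $s$ followed by $\xi$ decrease strictly.

Induct on $\xi$. The second clause of (BR) applies at $s'=s*\operatorname{pair}\xi\,x$. For $\zeta<\xi$, the induction hypothesis gives

$$\operatorname{out}\bigl(\lambda x'.B(s'*\operatorname{pair}\zeta\,x')\bigr)=E_\zeta.$$

The claim now follows from (5).

In particular,

$$I^L_\kappa=\operatorname{out}\bigl(\lambda x.B([\operatorname{pair}\langle\kappa,0\rangle\,x])\bigr).$$

Applying Lemma 5(a) $L-1$ times gives

$$I^L_\kappa\,I_0^{L-1}\cdots I^1_0=F_{\omega_{i+L}}.$$

If $B$ were $T_{i+L-1}$-definable, this function would be too. That contradicts the growth theorem. ∎

## 5. Proof of Theorem B(1)

The program below is Powell's. We include its verification because our hypotheses are weaker.

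Two operations are needed. First, a numerical recursion

$$r(y)=\varphi(y,[r(z):z\in c_\rhd(y)])$$

is $T_0$-definable uniformly in $\varphi,c_\rhd,h$. One builds the finite $\rhd$-tree below $y$, whose depth is at most $h(y)$, and evaluates it from the leaves.

Second, $D(z)$ is a tree in prefix notation in which each node $y$ has arity $|c_\succ(y)|$. It can therefore be parsed primitive recursively in $c_\succ$. From $D(z)$ we obtain $\operatorname{dc}(z)$, and also $D(y)$ for any $y\preceq z$. Write $\operatorname{ext}(D(z),y)$ for the latter operation, with a default value on unsuitable inputs.

Code pairs $(x,u)$ by numbers so that 0 codes a certified pair. This is possible because $(x,[\,])$ is certified when $x$ is $\rhd$-minimal.

Let $G(s)=[\,]$. Suppose $s$ has last entry $(x,u)$ and $c_\rhd(x)=[z_0,\dots,z_{m-1}]$. Given $p$, define

$$
r(y)=\begin{cases}
\operatorname{ext}(u_j,y)&\text{if }j\text{ is least with }z_j\succeq y,\\
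p\bigl(y,[r(z):z\in c_\rhd(y)]\bigr)&\text{if there is no such }j.
\end{cases}
$$

Set $H(s)(p)=[x]*r(y_1)*\dots*r(y_k)$, where $c_\succ(x)=[y_1,\dots,y_k]$. For empty $s$, set $H(s)(p)=[\,]$.

Then $H\in T_{i+1}$. Apply Theorem A(1) with $\tau=\sigma=\mathbb N$ and $Y=\Omega$, and substitute for $G$, $H$ and the parameters. This gives a solution $B\in T_{i+1}$ of (BR).

Call a nonempty finite sequence of certified pairs *admissible* if its first components form a $\gg$-chain. Since $\Omega$ is a modulus, there is no infinite such chain. We may therefore prove a statement about admissible $s$ by assuming it for all admissible one-step extensions of $s$.

**Claim.** If $s$ is admissible with last entry $(x,u)$, then $x$ terminates and $B(s)=D(x)$.

All entries of $\hat s$ are certified, so the modulus property gives $\Omega(\hat s)\ge|s|$. Hence $B(s)=H(s)(p)$ with $p=\lambda w.B(s*w)$. It suffices to show that every $y\prec x$ terminates and satisfies $r(y)=D(y)$. We use a side induction on $y$ along $\rhd$.

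If $z_j\succeq y$ for some $j$, this follows because $(x,u)$ is certified. Otherwise $x\gg y$ by (D1). By (D2), every $z\lhd y$ satisfies $x\succ z$. The side induction hypothesis then shows that

$$w=(y,[r(z):z\in c_\rhd(y)])$$

is certified. So $s*w$ is admissible. By the main induction hypothesis, $y$ terminates and $r(y)=B(s*w)=D(y)$. This proves the claim.

Induction along $\rhd$ now shows that every $x$ terminates and that

$$D(x)=B\bigl([(x,[D(z):z\in c_\rhd(x)])]\bigr).$$

This is a recursion of the first kind above. Hence $D$, and then $\operatorname{dc}$, is definable in $T_{i+1}$. ∎

## 6. Proof of Theorem B(2)

By the growth theorem, choose $\kappa$ with $\omega_{i+1}\le\kappa<\omega_{i+2}$ such that $F_\kappa(n)\ge f(n)+n$ for all large $n$. Put $\theta=\omega\cdot(\kappa+1)$.

### 6.1 The rewrite system

Number the pairs $(\beta,k)$, for $\beta\le\kappa$ and $k\in\mathbb N$, bijectively by positive integers $\#(\beta,k)$. Choose the numbering primitive recursive in both directions, with $\#(0,0)=1$. Define

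$$
\begin{aligned}
a(0,y)&=y,& a(\#(\beta,k),y)&=F_\beta^{k+1}(y),\\
o(0)&=0,& o(\#(\beta,k))&=\omega\cdot\beta+k+1<\theta.
\end{aligned}
$$

Define primitive recursive functions $p,q$ by the following table, with value zero for $x\le1$.

| $x$ | $p(x,y)$ | $q(x,y)$ |
|---|---|---|
| $\#(\beta,k+1)$ | $\#(\beta,0)$ | $\#(\beta,k)$ |
| $\#(\beta+1,0)$ | $\#(\beta,y)$ | $0$ |
| $\#(\lambda,0)$ | $\#(\lambda[y],0)$ | $0$ |

Then $a(1,y)=y+1$, and for $x\ge2$,

$$a(x,y)=a\bigl(p(x,y),a(q(x,y),y)\bigr),\qquad o(p(x,y)),\ o(q(x,y))<o(x).\tag{6}$$

Take constructors $\mathsf0$ and $\mathsf s$. Write primitive recursive definitions of $p$ and $q$ as rewrite rules for symbols $\mathsf f_1,\dots,\mathsf f_m$, which include $\mathsf p$ and $\mathsf q$. Each symbol has one of two forms of definition:

- one rule $\mathsf f(\vec x)\to t$, where $t$ uses only $\vec x$, constructors and earlier symbols;
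- two rules $\mathsf f(\mathsf0,\vec y)\to\mathsf g(\vec y)$ and $\mathsf f(\mathsf sx,\vec y)\to\mathsf h(x,\mathsf f(x,\vec y),\vec y)$, where $\mathsf g,\mathsf h$ are earlier symbols.

Add a last symbol $\mathsf f_{m+1}=\mathsf A$ with rules

$$
\begin{aligned}
\mathsf A(\mathsf0,y)&\to y,\\
\mathsf A(\mathsf{s0},y)&\to\mathsf sy,\\
\mathsf A(\mathsf{ss}x,y)&\to\mathsf A\bigl(\mathsf p(\mathsf{ss}x,y),\mathsf A(\mathsf q(\mathsf{ss}x,y),y)\bigr).
\end{aligned}
$$

The resulting system $\mathcal R$ is finite and orthogonal.

Interpret each symbol by its intended function, with $\mathsf A$ interpreted by $a$. Every ground term $t$ then has a value $\operatorname{val}(t)$, and rewriting preserves values. Every ground normal form is a numeral, since an innermost occurrence of a nonconstructor symbol is a redex.

By (6) and induction on $o(x)$, the term $\mathsf A(\mathsf s^x\mathsf0,\mathsf s^y\mathsf0)$ has a derivation to the numeral for $a(x,y)$ with at least $a(x,y)-y$ steps. In the inductive step, the bounds for the inner and outer calls add up. Thus

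$$t_n=\mathsf A(\mathsf s^{\#(\kappa,0)}\mathsf0,\mathsf s^n\mathsf0)\quad\text{starts a derivation of length at least }F_\kappa(n)-n.\tag{7}$$

### 6.2 The path system

Let $X$ be the set of ground terms, enumerated primitive recursively by size, starting with $\mathsf0$. Let $\rhd$ be the immediate subterm relation. Following the idea of dependency pairs [1], define:

- $x\succ y$ if $y$ is a proper subterm of $x$, or a subterm (possibly the whole) of a one-step reduct of $x$;
- $x\gg y$ if $x\succ y$ and there is no $z\lhd x$ with $z\succeq y$.

Condition (D1) holds by definition. Condition (D2) holds because the set of $\succ$-successors of $x$ is closed under subterms.

All three relations and both branching functions are primitive recursive. Recursion along $\rhd$ is a course-of-values recursion. So Powell's hypotheses hold.

### 6.3 A modulus in $T_i$

Give the constructors precedence 0, and give $\mathsf f_l$ precedence $l$. For a ground term $x=\mathsf f(z_1,\dots,z_k)$, put

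$$
\mu(x)=\begin{cases}
o(\operatorname{val}z_1)&\text{if }\mathsf f=\mathsf A,\\
\operatorname{val}z_1&\text{if }\mathsf f\text{ is defined by primitive recursion},\\
0&\text{otherwise.}
\end{cases}
$$

Thus $\mu(x)<\theta$. For a certified pair $(x,u)$, define

$$\operatorname{rk}(x,u)=\omega\cdot\bigl(\theta\cdot\operatorname{prec}(\mathsf f)+\mu(x)\bigr)+\sum_{j=1}^k|D(z_j)|.$$

This rank compares precedence, then $\mu$, then the sum, lexicographically. It is below $\theta'=\omega\cdot\theta\cdot(m+2)$, and $\theta'<\omega_{i+2}$.

The rank is computable primitive recursively from $(x,u)$. Indeed, $u$ supplies each $D(z_j)$. Every rewrite sequence from $z_j$ has fewer than $|D(z_j)|$ steps, so that many steps of a fixed strategy suffice to find $\operatorname{val}z_j$. Using default values, extend this algorithm to a primitive recursive function on all pairs, with values below $\theta'$.

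**Lemma 7.** If $(x,u)$ and $(y,v)$ are certified and $x\gg y$, then $\operatorname{rk}(x,u)>\operatorname{rk}(y,v)$.

*Proof.* Write $x=\mathsf f(z_1,\dots,z_k)$. The term $y$ is not a proper subterm of $x$, since otherwise $z_j\succeq y$ for some $j$. Hence $y$ is a subterm of some $x'$ with $x\to_{\mathcal R}x'$.

Suppose first that the step rewrites an argument $z_j$ to $z_j'$. Every proper subterm $w$ of $x'$ then satisfies $z_l\succeq w$ for some $l$. So $y=x'$. The head symbol and $\mu$ are unchanged. Since $z_j\succ z_j'$, we have $|D(z_j')|<|D(z_j)|$, and the rank decreases.

Suppose next that the step is at the root. Then $x=\ell\nu$ and $x'=r\nu$ for a rule $\ell\to r$ and a substitution $\nu$. Subterms of the substituted terms are proper subterms of $x$. Therefore $y=r'\nu$ for a nonvariable subterm $r'$ of $r$.

Either the head of $r'$ has lower precedence than $\mathsf f$, or $r'$ is a recursive call to $\mathsf f$. In the latter case $\mu(y)<\mu(x)$. This is immediate for primitive recursion and follows from (6) for $\mathsf A$. In both cases the rank decreases. ∎

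By Lemmas 6 and 7,

$$\Omega(\alpha)=M_{\theta'}(\lambda j.\operatorname{rk}(\alpha_j))$$

is a modulus of minimal wellfoundedness. It is a closed term of $T_i$.

The terms $t_n$ have size $n+O(1)$. By (7), they start derivations of length at least $f(n)$ for all large $n$.

Finally, $n\mapsto t_n$ is primitive recursive and $\operatorname{dc}(t_n)\ge F_\kappa(n)-n$. A $T_i$-definable bound on $\operatorname{dc}$ would thus give one on $F_\kappa$. This is impossible because $\kappa\ge\omega_{i+1}$. ∎

## 7. When no level is lost

Powell also asks for closure properties of finitely branching bar recursion [14, §5]. The answer depends on whether the branches are fixed before the recursive calls are evaluated.

For $\tau=\sigma=\mathbb N$, the step functional of Section 4 needs at most two recursive calls, with the argument of one depending on the result of the other. This already costs a full level. Powell's program has the same kind of dependence. Without it, a standard majorization argument gives closure.

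**Proposition C.** Let $Y:(\mathbb N\to\mathbb N)\to\mathbb N$ be a closed $T_i$-term. For $c:\mathbb N^*\to\mathbb N^*$, the solution $B:\mathbb N^*\to\sigma$ of

$$
B(s)=\begin{cases}G(s)&\text{if }Y(\hat s)<|s|,\\ H(s,[B(s*x):x\in c(s)])&\text{otherwise}\end{cases}
$$

is definable in $T_{\max(i,\operatorname{lev}\sigma)}$, uniformly in $c,G,H$.

*Proof.* Howard's majorization theorem [4] gives a closed term $Y^*$ with $Y(\alpha)\le Y^*(b)$ whenever $b$ is nondecreasing and $\alpha\le b$ pointwise. Its construction uses only the recursors of $Y$ and bounded maxima, so $Y^*\in T_i$.

Given $s$, put $S_0=\{s\}$ and $S_{n+1}=\{t*x:t\in S_n,\ x\in c(t)\}$. Let $b(n)$ be the largest entry of any sequence in $S_0\cup\dots\cup S_{n+1}$, or 0 if there is none. These objects are primitive recursive in $c$ and $s$.

The function $b$ is nondecreasing, and $\hat t\le b$ for every $t\in\bigcup_nS_n$. With $d=Y^*(b)+1$, every $t\in S_d$ therefore satisfies the stopping condition. Compute the lists of values of $B$ on $S_d,S_{d-1},\dots,S_0$ in turn. This is one recursion at type $\sigma^*$, whose level is $\operatorname{lev}\sigma$. ∎

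## References

1. T. Arts and J. Giesl, Termination of term rewriting using dependency pairs, *Theoret. Comput. Sci.* 236 (2000).
2. T. Coquand and G. Jaber, A note on forcing and type theory, *Fund. Inform.* 100 (2010).
3. M. Escardó, Continuity of Gödel's system T definable functionals via effectful forcing, *Electron. Notes Theor. Comput. Sci.* 298 (2013).
4. W. A. Howard, Hereditarily majorizable functionals of finite type, appendix to [5].
5. A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Math. 344, Springer, 1973.
6. W. A. Howard, Ordinal analysis of simple cases of bar recursion, *J. Symbolic Logic* 46 (1981).
7. T. Kawai, Representing definable functions of $\mathrm{HA}^\omega$ by neighbourhood functions, arXiv:1901.11270.
8. U. Kohlenbach, On the no-counterexample interpretation, *J. Symbolic Logic* 64 (1999).
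9. S. Lindley and I. Stark, Reducibility and ⊤⊤-lifting for computation types, *TLCA 2005*.
10. G. Moser and A. Schnabl, Termination proofs in the dependency pair framework may induce multiple recursive derivational complexity, arXiv:1103.5082.
11. P. Oliva and S. Steila, A direct proof of Schwichtenberg's bar recursion closure theorem, *J. Symbolic Logic* 83 (2018); arXiv:1607.05237.
12. C. Parsons, On $n$-quantifier induction, *J. Symbolic Logic* 37 (1972).
13. G. D. Plotkin, Call-by-name, call-by-value and the λ-calculus, *Theoret. Comput. Sci.* 1 (1975).
14. T. Powell, A proof theoretic study of abstract termination principles, arXiv:1706.03577.
15. H. Schwichtenberg, On bar recursion of types 0 and 1, *J. Symbolic Logic* 44 (1979).
16. H. Schwichtenberg and S. S. Wainer, *Proofs and Computations*, Cambridge University Press, 2012.
17. A. Weiermann, How is it that infinitary methods can be applied to finitary mathematics? Gödel's T: a case study, *J. Symbolic Logic* 63 (1998).
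18. M. Xiao and Y. Sun, An explicit ordinal bound for System T dialogue trees, arXiv:2609.20369.
19. C. Xu, A Gentzen-style monadic translation of Gödel's System T, *FSCD 2020*; extended as The Gentzen-style monadic translation of Gödel's System T revisited, arXiv:2610.05187.
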